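\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\title{Joint Moments of the Ginibre Characteristic Polynomial\\
and Its Derivatives for All Complex Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akemann, Angermann, Kieburg and Padellaro recently computed the limiting joint
moments of the characteristic polynomial of a complex Ginibre matrix and its
derivative when the exponents are integers. They conjectured that their formula
remains valid when the exponent of the polynomial is complex, and asked for a
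continuation in both exponents.

We prove the conjecture and construct the continuation. More generally, we find
the asymptotics of the joint moments of any number of derivatives, for all
complex exponents for which these moments exist. The result is uniform in the
bulk of the spectrum, and the error decays faster than every power of the
dimension.

When the sum of the exponents is real and greater than $-1$, we evaluate the
limit in terms of the Bessel point process. For one derivative this gives an
integral transform of a Painlev\'e III$'$ tau function. We also obtain the
limiting density of the zeros of the derivative near the origin.
\end{abstract}

\section{Introduction}
\label{intro}

Let $X_N$ be an $N\times N$ matrix with independent entries of density
$\pi^{-1}e^{-|x|^2}$ on $\C$, and let
$$
D_N(z)=\det(z-X_N)=\prod_{i=1}^N(z-\lambda_i).
$$
The eigenvalues $\lambda_i$ form the {\em Ginibre ensemble} \cite{Gin}. For
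large $N$ they fill the disk of radius $\sqrt N$. At the center of this disk the
moments of $D_N$ have the classical product evaluation
\begin{equation}
\label{center}
\E|D_N(0)|^{2k}=\frac{B_N(k)}{G(1+k)},\qquad
B_N(k)=\frac{G(N+1+k)}{G(N+1)},
\end{equation}
where $\re k>-1$ and $G$ is the Barnes function. At other points of the bulk,
Webb and Wong \cite{WW} found the asymptotics for complex $k$ by a
Riemann--Hilbert analysis. Later work treats merging points and the edge
\cite{DS}, several points and general potentials \cite{BDHK}, and non-Gaussian
entries \cite{CiL}.

Less is known when derivatives are present. Fix $m\ge1$, and for
$h=(h_0,\dots,h_m)$ define the {\em joint moments}
\begin{equation}
\label{MN}
M_N(h;z)=\E\prod_{j=0}^m|D_N^{(j)}(z)|^{2h_j},\qquad k=h_0+\dots+h_m .
\end{equation}
The coefficients of $D_N$ have a continuous positive density. Hence for $N>m$
the expectation can converge absolutely only when $h$ lies in
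$$
\Omega=\{h\in\C^{m+1}:\ \re h_j>-1\ \mbox{for all } j\}.
$$

For Haar unitary matrices, the existence of the corresponding limit for real
exponents was conjectured by Hughes \cite{Hug} in connection with the zeta
function. It was proved by Assiotis, Keating and Warren \cite{AKW}, and higher
derivatives are treated in \cite{AGKW}. For the Ginibre ensemble, Krishnapur and
Vir\'ag \cite{KV} showed that $D_N$, divided by a random constant, converges in
law to a random entire function. Akemann, Angermann, Kieburg and Padellaro
\cite[Section 3.1]{AAKP} evaluated limits of (\ref{MN}) at fixed $z$ for
nonnegative integer exponents. For $m=1$ and a fixed integer $h_1=l$, their
formula (3.9) continues analytically in $k$. They conjectured that the
continuation gives the limiting moment whenever $\re k>l-1$, and they left open
the continuation in $h_0$ and $h_1$ independently.

Our main result covers the whole of $\Omega$.

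\begin{theorem}
\label{main}
There is a function $C(h;z)$, holomorphic in $h\in\Omega$ and depending on
$z\in\C$ only through $|z|$, with the following property. For each
$0<\delta<1/2$ there is a $c>0$ such that, as $N\to\infty$,
\begin{equation}
\label{asym}
M_N(h;z)=e^{k|z|^2}B_N(k)\Big(C(h;z)+O\big(e^{-N^c}\big)\Big),
\end{equation}
uniformly for $h$ in compact subsets of $\Omega$ and $|z|\le\sqrt N-N^\delta$.
\end{theorem}

We evaluate $C$ in Theorems \ref{integer} and \ref{bessel}. For $m=1$, an
integer $l\ge0$ and $\re k>l-1$, the first of these gives
\begin{equation}
\label{first}
C(k-l,l;z)=\frac1{G(1+k)}\sum_{n=0}^l\binom ln^2|z|^{2(l-n)}
\sum_{\mu\vdash n}\frac{(f^\mu)^2}{[k]_\mu}.
\end{equation}
Here $f^\mu$ is the number of standard tableaux of shape $\mu$, and
$[k]_\mu=\prod_{(i,j)\in\mu}(k+j-i)$. The first three cases are
\begin{align*}
G(1+k)\,C(k,0;z)&=1,\\
G(1+k)\,C(k-1,1;z)&=|z|^2+\frac1k,\\
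G(1+k)\,C(k-2,2;z)&=|z|^4+\frac{4|z|^2}{k}+\frac2{k^2-1}.
\end{align*}
The case $l=0$ recovers the theorem of Webb and Wong. For each $l$, the double
sum in (\ref{first}) is a rational function of $k$, so it is the rational
continuation of its values at the integers $k\ge l$. This proves the conjecture
of \cite{AAKP}.

The continuation in both exponents is $C(h_0,h_1;z)$. For real $k>-1$ and
$-1<\re l<k+1$, Theorem \ref{bessel} gives
\begin{equation}
\label{second}
C(k-l,l;z)=\frac{\Gamma(1+l)}{G(1+k)}\,
\E\Big[Y^l\,{}_1F_1\big(-l;1;-|z|^2/Y\big)\Big],
\end{equation}
where $Y$ is the sum of the reciprocals of the points of the Bessel process with
parameter $k$, normalized as in Section \ref{realk}.

The proof of Theorem \ref{main} has three steps:
\begin{enumerate}
\item[(I)] Write the joint characteristic function of $\log|D_N(z)|$ and the
logarithmic derivatives of $D_N$ at $z$ as a moment determinant.
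\item[(II)] Show that, up to very small errors, this determinant satisfies a
first order differential equation in $z$ and a first order recursion in $N$.
\item[(III)] Transfer the two equations to the joint moments.
\end{enumerate}
Step (II) uses a technique that E\u{g}ecio\u{g}lu, Redmond and Ryavec \cite{ERR}
applied to Hankel determinants. The derivative of a determinant is written as a
determinant with shifted columns, and this is eliminated by a linear relation
among the columns. No inverse matrix appears, so we can work with a relation
that holds only approximately and need no lower bound on the determinant.

Sections \ref{prelim} and \ref{charfn} introduce the determinants and carry out
Step (I). Section \ref{three} states the three estimates that we need. Steps
(II) and (III) are in Sections \ref{two} and \ref{moments}. The function $C$ is
evaluated in Sections \ref{integers} and \ref{realk}, and the zeros of $D_N'$
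are considered in Section \ref{zeros}. Section \ref{discussion} lists what
remains open. The proofs of the auxiliary statements are in Appendices I and II.

\section{Preliminaries}
\label{prelim}

Throughout, $m$ and $\delta$ are fixed and $\alpha=\delta/(4m+4)$. We call $z$ a
{\em bulk point} if $|z|\le\sqrt N-N^\delta$. Implied constants, including those
in $N^{O(1)}$ and in the phrase ``for large $N$'', depend only on $m$, $\delta$
and a compact set of exponents. The asymptotic expansion of $G$ gives
\begin{equation}
\label{growth}
B_N(k)=(N!)^kN^{k(k-1)/2}(1+o(1)),
\end{equation}
locally uniformly in $k\in\C$.

Let $d\omega=\pi^{-1}e^{-|\lambda|^2}d^2\lambda$ and
$\langle p,q\rangle=\int p\bar q\,d\omega$. The monomials
$e_j=\lambda^j/\sqrt{j!}$ are orthonormal. With respect to $\omega^{\otimes N}$,
the eigenvalues have the density \cite{Gin}
\begin{equation}
\label{density}
\frac1{N!}\big|\det[e_j(\lambda_i)]\big|^2
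=\frac{|\Delta(\lambda)|^2}{\prod_{j=1}^Nj!},
\end{equation}
where $\Delta$ is the Vandermonde determinant.

\begin{definition}
For a bounded measurable function $W$, let
$$
H_N=\det\big[\langle We_j,e_i\rangle\big]_{0\le i,j<N}.
$$
The shifted determinant $H_N^+$ is obtained by replacing the last column with
$[\langle W\lambda e_{N-1},e_i\rangle]_{0\le i<N}$.
\end{definition}

Multiply the entries of one column of $\det[e_j(\lambda_i)]$ by the
corresponding $\lambda_i$, and sum over the choice of column. The result is
$(\sum_i\lambda_i)\det[e_j(\lambda_i)]$. Since $\lambda e_j$ is a multiple of
$e_{j+1}$, only the last column contributes. This is the column replacement
calculation of \cite[Sections 3 and 4]{ERR}. Andr\'eief's identity now gives
\begin{equation}
\label{andreief}
H_N=\E\prod_iW(\lambda_i),\qquad
H_N^+=\E\Big[\Big(\sum_i\lambda_i\Big)\prod_iW(\lambda_i)\Big].
\end{equation}

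We also need an expansion in Schur polynomials $s_\mu$ \cite{Mac}. It is a form
of the formula of Akemann and Vernizzi \cite{AV}, with a complex radial weight.

\begin{proposition}
\label{schur}
Let $l\ge0$ be an integer, $\re h_0>-1$ and $k=h_0+l$. Then
\begin{equation}
\label{schurf}
\E\Big[|D_N(0)|^{2h_0}\prod_{i=1}^lD_N(u_i)\overline{D_N(v_i)}\Big]
=\frac{B_N(k)}{G(1+k)}\sum_\mu\frac{s_\mu(u)\overline{s_\mu(v)}}{[k]_\mu},
\end{equation}
where $\mu$ has at most $l$ parts, each at most $N$. Moreover, for all $x\in\C$,
\begin{equation}
\label{upper}
\E|D_N(x)|^{2l}\le B_N(l)\,e^{l|x|^2}.
\end{equation}
\end{proposition}

We prove this in Appendix I.

\section{The characteristic function}
\label{charfn}

Center the polynomial at $z$ by setting
$$
\Psi_{N,z}(u)=e^{-|z|^2/2-\bar zu}D_N(z+u).
$$
Then $\Psi_{N,0}=D_N$, and
\begin{equation}
\label{gauge}
D_N^{(j)}(z)=e^{|z|^2/2}\,(\partial_u+\bar z)^j\Psi_{N,z}(0).
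\end{equation}
For an entire function $\Psi$ with $\Psi(0)\ne0$, define $L$ and
$S_1,S_2,\dots$ by
$$
L=\log|\Psi(0)|^2,\qquad
\frac{\Psi(u)}{\Psi(0)}=\exp\Big(-\sum_{j\ge1}\frac{S_ju^j}{j}\Big)
\quad\mbox{near } u=0.
$$
For $\Psi=\Psi_{N,z}$ these are linear statistics of the eigenvalues:
$$
L=\sum_i\log|\lambda_i-z|^2-|z|^2,\qquad
S_j=\sum_i(\lambda_i-z)^{-j}+\delta_{j1}\bar z .
$$

\begin{definition}
For $\tau\in\R$ and $\xi\in\C^m$, the characteristic function of
$(L,S_1,\dots,S_m)$ for $\Psi_{N,z}$ is
$$
\varphi_N(z)=\varphi_N(z;\tau,\xi)
=\E\exp\Big(i\tau L+2i\re\sum_{j=1}^m\xi_jS_j\Big).
$$
We write $t=|\tau|+|\xi_1|+\dots+|\xi_m|$.
\end{definition}

From now on $H_N$ and $H_N^+$ are formed with the function
$$
W(\lambda)=e^{i\theta(\lambda-z)},\qquad
\theta(w)=\tau\log|w|^2+2\re\sum_{j=1}^m\xi_jw^{-j}.
$$
By (\ref{andreief}),
\begin{equation}
\label{phiH}
\varphi_N(z)=\exp\big(-i\tau|z|^2+2i\re(\xi_1\bar z)\big)\,H_N .
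\end{equation}
Since $|W|=1$, Bessel's inequality shows that every column of $H_N$ has
Euclidean norm at most $1$.

\section{The three estimates}
\label{three}

The first estimate is an approximate linear relation among the columns. It is
useful when $t$ is not too large, and the second estimate covers the remaining
values of $t$. The third is a rough bound for the joint moments, in which any
fixed power of $N$ may be lost.

\begin{lemma}[Column relation]
\label{relation}
Suppose $d=\sqrt N-|z|\ge3$, and put
$$
\varepsilon=2N\exp\big(2t-(d-2)^2/2\big).
$$
There is a polynomial $P(\lambda)=\lambda^N+c_1\lambda^{N-1}+\cdots$ with
$c_1=i(\tau z-\xi_1)$ such that
\begin{equation}
\label{rel}
\frac{\langle WP,e_j\rangle}{\sqrt{N!}}
=\delta_{jN}\frac{\Gamma(N+1+i\tau)}{N!}+\eta_j\quad(0\le j\le N),
\qquad\sum_{j=0}^N|\eta_j|^2\le\varepsilon^2 .
\end{equation}
\end{lemma}

\begin{lemma}[Large frequencies]
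\label{large}
For large $N$, bulk points $z$ and $t\ge N^\delta/2$, we have
$|\varphi_N(z)|\le e^{-N^\alpha}$.
\end{lemma}

For $\zeta\in\C$ and an entire function $\Psi$, put
\begin{equation}
\label{V}
V_j(\Psi)=\frac{(\partial_u+\zeta)^j\Psi(0)}{\sqrt{N!}}\qquad(0\le j\le m).
\end{equation}

\begin{lemma}[Rough bound]
\label{rough}
Let $\kappa$ range over a compact subset of $(-1,\infty)^{m+1}$. For large $N$,
bulk points $z$ and $|\zeta|\le\sqrt N$,
$$
\E\prod_{j=0}^m|V_j(\Psi_{N,z})|^{2\kappa_j}\le N^{O(1)} .
$$
\end{lemma}

Lemma \ref{rough} is proved in Appendix I, and Lemmas \ref{relation} and
\ref{large} in Appendix II.

\section{The two equations}
\label{two}

In the next two subsections $d\ge3$, and $\varepsilon$, $P$, $c_1$, $\eta$ are
as in Lemma \ref{relation}.

\subsection{The equation in $z$}

Substitute $\lambda_i=z+w_i$ in the integral (\ref{andreief}) for $H_N$. Then
$z$ occurs only in the factors $e^{-|z+w_i|^2}$. Thus $H_N$ is a smooth function
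of $z$, and
$$
\partial_{\bar z}H_N=-H_N^+ .
$$
To eliminate $H_N^+$, replace $e_{N-1}$ in the last column of $H_N$ by
$$
\frac{P}{\sqrt{(N-1)!}}=\lambda e_{N-1}+c_1e_{N-1}+\mbox{lower terms}.
$$
By linearity the new determinant is $H_N^++c_1H_N$. By (\ref{rel}) its last
column is $\sqrt N(\eta_0,\dots,\eta_{N-1})^T$. Hadamard's inequality gives
$$
|H_N^++c_1H_N|\le\sqrt N\varepsilon .
$$
The $\bar z$-derivative of the exponent in (\ref{phiH}) is
$-i\tau z+i\xi_1=-c_1$. Therefore
\begin{equation}
\label{eqz}
|\partial_{\bar z}\varphi_N|\le\sqrt N\varepsilon,\qquad
|\partial_z\varphi_N|\le\sqrt N\varepsilon .
\end{equation}
The second bound follows from the first, since
$\overline{\varphi_N(z;\tau,\xi)}=\varphi_N(z;-\tau,-\xi)$.

\subsection{The equation in $N$}

Replacing $e_N$ by $P/\sqrt{N!}$ in the last column of $H_{N+1}$ does not change
the determinant. Split the new column into the two terms of (\ref{rel}). The
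first contributes $H_N\Gamma(N+1+i\tau)/N!$, and the second contributes at most
$\varepsilon$ in absolute value. Hence
\begin{equation}
\label{eqN}
\Big|\varphi_{N+1}(z)-\frac{\Gamma(N+1+i\tau)}{N!}\varphi_N(z)\Big|
\le\varepsilon .
\end{equation}

\subsection{Uniform bounds}

We treat small and large frequencies separately, as Johansson \cite{Joh} did for
traces of Haar matrices.

\begin{proposition}
\label{uniform}
For large $N$, bulk points $z$, and all $\tau$ and $\xi$,
$$
|\varphi_N(z)-\varphi_N(0)|\le2e^{-N^\alpha},\qquad
\Big|\varphi_{N+1}(0)-\frac{\Gamma(N+1+i\tau)}{N!}\varphi_N(0)\Big|
\le2e^{-N^\alpha}.
$$
\end{proposition}

\begin{proof}
If $t\ge N^\delta$, apply Lemma \ref{large} to each term and use
$|\Gamma(N+1+i\tau)|\le N!$. If $t\le N^\delta$, then at every point of the
segment from $0$ to $z$ we have
$$
\varepsilon\le2N\exp\big(2N^\delta-(N^\delta-2)^2/2\big)\le N^{-1}e^{-N^\alpha}.
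$$
Integrate (\ref{eqz}) along this segment, whose length is at most $\sqrt N$, and
use (\ref{eqN}) at $0$.
\end{proof}

\section{The joint moments}
\label{moments}

We now prove Theorem \ref{main}. Let $z$ be a bulk point, let
$|\zeta|\le\sqrt N$, and let $h$ range over a compact subset of $\Omega$. With
$V_j$ as in (\ref{V}), put
$$
f(\Psi)=\prod_{j=0}^m|V_j(\Psi)|^{2h_j}.
$$
Let $T$ be a gamma variable of shape $N+1$, independent of $X_N$, so that
$\E T^s=\Gamma(N+1+s)/N!$. Let $(\Psi,\widetilde\Psi)$ be either of the pairs
\begin{equation}
\label{pairs}
(\Psi_{N,z},\ D_N),\qquad(D_{N+1},\ \sqrt T\,D_N).
\end{equation}
Multiplication by $\sqrt T$ adds $\log T$ to $L$ and does not change the $S_j$.
By Proposition \ref{uniform}, the characteristic functions of
$(L,S_1,\dots,S_m)$ for $\Psi$ and $\widetilde\Psi$ therefore differ everywhere
by at most $2e^{-N^\alpha}$. The bound of Lemma \ref{rough} holds for all four
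functions in (\ref{pairs}), since the moments of $T$ and the change from
$(N+1)!$ to $N!$ cost only powers of $N$.

\begin{proposition}
\label{transfer}
For both pairs, $\E f(\Psi)-\E f(\widetilde\Psi)=O(\exp(-N^{\alpha/3}))$.
\end{proposition}

\begin{proof}
Put $R=N^{\alpha/2}$. Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[-R,R]$
and to $0$ outside $[-R-1,R+1]$, with each derivative bounded independently of
$R$. Let
$$
f_R=f\prod_{j=0}^m\chi(\log|V_j|^2).
$$
For any $\beta>0$,
$$
|f-f_R|\le e^{-\beta R}\,|f|\sum_{j=0}^m\big(|V_j|^{2\beta}+|V_j|^{-2\beta}\big).
$$
Fix $\beta$ so small that the numbers $\re h_j-\beta$ stay above $-1$ on our
compact set. Lemma \ref{rough} then gives, for both $\Psi$ and $\widetilde\Psi$,
\begin{equation}
\label{cut}
\E|f-f_R|\le N^{O(1)}e^{-\beta R}.
\end{equation}

Next regard $f_R$ as a function of $y=(y_0,S_1,\dots,S_m)\in\R^{2m+1}$, where
$y_0=L-\log N!$. We have $|V_j|^2=e^{y_0}|b_j|^2$, where $b_0=1$ and
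$$
b_j=-(j-1)!\,S_j+\mbox{a fixed polynomial in }\zeta,S_1,\dots,S_{j-1}
\qquad(j\ge1).
$$
On the support of $f_R$ we have $|y_0|\le R+1$ and
$e^{-R-1}\le|b_j|\le e^{R+1}$. By induction on $j$, it follows that
$|S_j|\le(Ne^R)^{O(1)}$ there. So $f_R$ is smooth and supported in a ball of
radius $(Ne^R)^{O(1)}$. By the chain rule, its derivatives of order at most
$2m+2$ are also bounded by $(Ne^R)^{O(1)}$. Since $2m+2$ exceeds the dimension,
its Fourier transform has $L^1$ norm at most $(Ne^R)^{O(1)}$. Fourier inversion
gives
$$
|\E f_R(\Psi)-\E f_R(\widetilde\Psi)|\le(Ne^R)^{O(1)}e^{-N^\alpha}.
$$
Together with (\ref{cut}) this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define
$$
C_N(h;z,\zeta)=\frac1{B_N(k)}\,
\E\prod_{j=0}^m\big|(\partial_u+\zeta)^j\Psi_{N,z}(0)\big|^{2h_j}.
$$
By Lemma \ref{rough} and (\ref{growth}), for large $N$ this is holomorphic near
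any given compact subset of $\Omega$. Since $B_N(k)\,\E T^k=B_{N+1}(k)$, the two
differences in Proposition \ref{transfer} are
$$
\frac{B_N(k)}{(N!)^k}\big(C_N(h;z,\zeta)-C_N(h;0,\zeta)\big)
$$
and
$$
\frac{B_{N+1}(k)}{(N!)^k}\big(C_{N+1}(h;0,\zeta)-C_N(h;0,\zeta)\big).
$$
By (\ref{growth}), both prefactors have absolute value at least $N^{-O(1)}$.
Hence
\begin{align}
C_N(h;z,\zeta)-C_N(h;0,\zeta)&=O(\exp(-N^{\alpha/4})),\label{d1}\\
C_{N+1}(h;0,\zeta)-C_N(h;0,\zeta)&=O(\exp(-N^{\alpha/4})).\label{d2}
\end{align}
The condition $|\zeta|\le\sqrt N$ persists as $N$ increases, so (\ref{d2}) can
be summed. Thus
\begin{equation}
\label{Cdef}
C(h;z)=\lim_{N\to\infty}C_N(h;0,\bar z)
\end{equation}
exists locally uniformly in $h$, and is holomorphic on $\Omega$. It depends only
on $|z|$ because $e^{i\vartheta}X_N$ has the same law as $X_N$. By (\ref{d1})
and (\ref{d2}),
$$
C_N(h;z,\bar z)=C(h;z)+O(\exp(-N^{\alpha/5}))
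$$
uniformly over bulk points. Finally
$M_N(h;z)=e^{k|z|^2}B_N(k)C_N(h;z,\bar z)$ by (\ref{gauge}). This is
(\ref{asym}) with $c=\alpha/5$.
\end{proof}

\section{Evaluation at integer exponents}
\label{integers}

Suppose that $h_1,\dots,h_m$ are nonnegative integers with sum $l$. Let
$a_1,\dots,a_l$ be a list in which each $j\ge1$ occurs $h_j$ times. For a
partition $\mu$ with at most $l$ parts, put
$$
r_\mu(z)=\prod_{i=1}^l(\partial_{u_i}+\bar z)^{a_i}\,
s_\mu(u_1,\dots,u_l)\Big|_{u=0}.
$$
This vanishes when $|\mu|>a_1+\dots+a_l$. Apply
$\prod_i(\partial_{u_i}+\bar z)^{a_i}(\partial_{\bar v_i}+z)^{a_i}$ to
(\ref{schurf}) and set $u=v=0$. The left side becomes $B_N(k)C_N(h;0,\bar z)$.
On the right side the restriction $\mu_1\le N$ has no effect once
$N\ge a_1+\dots+a_l$. By (\ref{Cdef}) we obtain the following evaluation.

\begin{theorem}
\label{integer}
If $h_1,\dots,h_m$ are nonnegative integers with sum $l$, and $\re h_0>-1$, then
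$$
C(h;z)=\frac1{G(1+k)}\sum_\mu\frac{|r_\mu(z)|^2}{[k]_\mu},
$$
where $\mu$ has at most $l$ parts and $|\mu|\le h_1+2h_2+\dots+mh_m$.
\end{theorem}

For $m=1$ all the $a_i$ equal $1$. If $\mu\vdash n$ with $n\le l$, every
squarefree monomial of degree $n$ has coefficient $f^\mu$ in $s_\mu$. Hence
$r_\mu(z)=\binom lnf^\mu\bar z^{\,l-n}$, which gives (\ref{first}).

\section{Evaluation at real $k$}
\label{realk}

In this section $k>-1$ is real, while the individual $h_j$ may be complex. As in
\cite{AKW}, we absorb the factor $|D_N(0)|^{2k}$ into the probability measure.

\subsection{The Bessel process}

Let $\Lambda_1<\dots<\Lambda_N$ be positive, with density proportional to
$\Delta(\Lambda)^2\prod_j\Lambda_j^ke^{-\Lambda_j}$. Put $x_{j,N}=N\Lambda_j$
and $Y_N=\sum_j1/x_{j,N}$. Let $x_1<x_2<\cdots$ be the points of the
determinantal process on $(0,\infty)$ with kernel
$$
\int_0^1J_k(2\sqrt{xs})\,J_k(2\sqrt{ys})\,ds,
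$$
and put $Y=\sum_j1/x_j$. The points $4x_j$ form the Bessel process in its usual
normalization. We use three known facts.

\begin{enumerate}
\item[(a)] For each $J$, the vector $(x_{1,N},\dots,x_{J,N})$ converges in law
to $(x_1,\dots,x_J)$ \cite{For,Ass}.
\item[(b)] $Y$ is almost surely finite, and $Y_N$ converges in law to $Y$
(\cite{Ass} and \cite[Section 3]{ABGS}).
\item[(c)] Let $\psi_k(s)=\E e^{-sY}$ and $\sigma=s\psi_k'/\psi_k$. For $s>0$,
$\sigma$ satisfies the Painlev\'e III$'$ equation \cite[Section 3]{ABGS}
\begin{equation}
\label{PIII}
(s\sigma'')^2=4(\sigma')^2(\sigma-s\sigma')+(1+k\sigma')^2 .
\end{equation}
\end{enumerate}

Let $g=[g_{ij}]_{i,j\ge1}$ have independent standard complex Gaussian entries,
independent of the $x_j$. Write $g_I$ for its principal submatrix on a finite
set $I$. Define $Z_0=1$ and
\begin{equation}
\label{Z}
Z_n=\sum_{|I|=n}\det(g_I)\prod_{j\in I}x_j^{-1/2},\qquad
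\Phi(u)=\sum_{n\ge0}Z_nu^n .
\end{equation}
Distinct principal minors are orthogonal in $L^2$, and $\E|\det g_I|^2=n!$ for
$|I|=n$. Given the $x_j$, the sum for $Z_n$ therefore converges in $L^2$. Only
the coefficients $Z_0,\dots,Z_m$ of $\Phi$ are used below.

\begin{theorem}
\label{bessel}
If $h\in\Omega$ and $k$ is real and greater than $-1$, then
\begin{equation}
\label{besself}
C(h;z)=\frac1{G(1+k)}\,
\E\prod_{j=1}^m\big|(\partial_u+\bar z)^j\Phi(0)\big|^{2h_j},
\end{equation}
and the expectation converges absolutely. These values determine $C(\cdot\,;z)$
on all of $\Omega$.
\end{theorem}

\begin{proof}
Let $\E_k$ denote expectation after the law of $X_N$ has been weighted by
$|\det X_N|^{2k}$ and normalized. Put
$\Phi_N(u)=D_N(u)/D_N(0)=\det(1-uX_N^{-1})$. By (\ref{center}),
\begin{equation}
\label{tilt}
G(1+k)\,C_N(h;0,\bar z)
=\E_k\prod_{j=1}^m\big|(\partial_u+\bar z)^j\Phi_N(0)\big|^{2h_j}.
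\end{equation}
The weighted law is invariant under unitary multiplication on either side, and
its squared singular values are distributed as the $\Lambda_j$. Hence $\Phi_N$
has the law of
\begin{equation}
\label{minors}
\det(1+u\Lambda^{-1/2}U)
=\sum_{I\subseteq\{1,\dots,N\}}u^{|I|}\det(\sqrt N\,U_I)
\prod_{j\in I}x_{j,N}^{-1/2},
\end{equation}
where $U$ is an independent Haar unitary matrix.

We claim that the coefficients of $u,\dots,u^m$ in (\ref{minors}) converge
jointly in law to $Z_1,\dots,Z_m$. A fixed $J\times J$ corner of $\sqrt N\,U$
converges in law to the corresponding corner of $g$. By (a), the claim therefore
holds when the sums in (\ref{Z}) and (\ref{minors}) are restricted to
$I\subseteq\{1,\dots,J\}$.

It remains to bound the other terms. Multiplying $U$ by diagonal unitary
matrices shows that its principal minors are orthogonal in $L^2$. Also
$\E|\det U_I|^2=\binom Nn^{-1}\le(n/N)^n$ for $|I|=n$. Given $\Lambda$, the
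omitted part of the coefficient of $u^n$ thus has second moment at most
\begin{equation}
\label{tail}
n^n\,Y_N^{n-1}\sum_{j>J}1/x_{j,N}.
\end{equation}
By (a) and (b), every subsequential limit in law of $((x_{j,N})_j,Y_N)$ has the
form $((x_j)_j,Y')$, where $Y'\ge Y$ and $Y'$ has the same law as $Y$. So
$Y'=Y$ almost surely. Consequently (\ref{tail}) converges in law to
$n^nY^{n-1}\sum_{j>J}1/x_j$, which tends to $0$ as $J\to\infty$. This proves the
claim.

Now we pass to the limit in (\ref{tilt}). By (\ref{Cdef}), its left side is
bounded in $N$ for every $h\in\Omega$ with sum $k$. Take $h_0=k+1/2$, one
exponent $h_j=-1/2$, and the others zero. Fatou's lemma shows that
$(\partial_u+\bar z)^j\Phi(0)\ne0$ almost surely. Hence the product in
(\ref{tilt}) converges in law to the product in (\ref{besself}).

For the given $h$, put $h_j'=(1+\beta)\re h_j$ for $j\ge1$ and
$h_0'=k-\sum_{j\ge1}h_j'$. Then $h'\in\Omega$ for small $\beta>0$. Equation
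(\ref{tilt}) for $h'$ shows that the products are bounded in $L^{1+\beta}$. They
are therefore uniformly integrable, and (\ref{besself}) follows.

Finally, use $k,h_1,\dots,h_m$ as coordinates. A holomorphic function on the
connected set $\Omega$ that vanishes whenever $k>-1$ is real vanishes
identically, by the identity theorem. This gives the last assertion.
\end{proof}

\subsection{One derivative}

Given the $x_j$, the variable $Z_1=\sum_jg_{jj}x_j^{-1/2}$ is a centered complex
Gaussian of variance $Y$. The classical formula for the moments of a shifted
complex Gaussian is
$$
\E\big[\,|\bar z+Z_1|^{2l}\ \big|\ Y\big]
=\Gamma(1+l)\,Y^l\,{}_1F_1(-l;1;-|z|^2/Y)\qquad(\re l>-1).
$$
So (\ref{besself}) with $m=1$ is (\ref{second}). It can also be written in terms
of the tau function $\psi_k$ of (\ref{PIII}).

\begin{corollary}
For real $k>-1$ and $-1<\re l<0$,
\begin{equation}
\label{transform}
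C(k-l,l;z)=\frac{\Gamma(1+l)}{\Gamma(-l)\,G(1+k)}
\int_0^\infty s^{-l-1}J_0(2|z|\sqrt s)\,\psi_k(s)\,ds .
\end{equation}
\end{corollary}

\begin{proof}
Integrating the series for $J_0$ term by term gives
$$
\int_0^\infty s^{-l-1}J_0(2|z|\sqrt s)\,e^{-sY}ds
=\Gamma(-l)\,Y^l\,{}_1F_1(-l;1;-|z|^2/Y).
$$
Take expectations. Fubini's theorem applies because $|J_0|\le1$ and, by
(\ref{second}) at $z=0$, $\E Y^{\re l}<\infty$.
\end{proof}

\subsection{Large $z$}

Far from the origin the effect of the derivatives is a power of $|z|$.

\begin{corollary}
Let $h\in\Omega$, with $k>-1$ real and $\re h_j\ge0$ for $j\ge1$. As
$|z|\to\infty$,
$$
C(h;z)\sim\frac{|z|^{2(h_1+2h_2+\dots+mh_m)}}{G(1+k)} .
$$
\end{corollary}

\begin{proof}
The quantity $\bar z^{-j}(\partial_u+\bar z)^j\Phi(0)$ tends to $1$. For
$|z|\ge1$ it is bounded by a constant times $\max_{0\le n\le m}|Z_n|$. Let
$s=\sum_{j\ge1}\re h_j$, so that $k-s>-1$. Theorem \ref{bessel} at $z=0$ shows
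that $\E|Z_n|^{2s}<\infty$ for each $n\le m$. Apply dominated convergence to
(\ref{besself}).
\end{proof}

\section{Zeros of $D_N'$}
\label{zeros}

Dennis and Hannay \cite{DH} studied the zeros of $D_N'$ near the origin. By a
mean field argument they found that the density of these zeros exceeds that of
the eigenvalues by about $1/(\pi|z|^4)$ when $|z|$ is large. Since our exponents
vary continuously, we can differentiate in them and find the exact limit.

\begin{theorem}
Let $Y$ be as in Section \ref{realk} with $k=0$. For every smooth function
$\chi$ on $\C$ of compact support,
$$
\lim_{N\to\infty}\E\sum_{w:\,D_N'(w)=0}\chi(w)
=\frac1\pi\int_\C\chi(z)\Big(1+\E\big[Y^{-1}e^{-|z|^2/Y}\big]\Big)\,d^2z .
$$
\end{theorem}

\begin{proof}
Take $m=1$ and $h=(-l,l)$ in Theorems \ref{main} and \ref{bessel}. The law of
$Z_1$ is radial, so
$$
\E\,|D_N'(z)/D_N(z)|^{2l}\longrightarrow\E\,|z-Z_1|^{2l}
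$$
uniformly for $|l|\le1/2$ and $z$ in compact sets. By Cauchy's formula we may
differentiate at $l=0$. Thus, locally uniformly in $z$,
$$
\E\log|D_N'(z)/D_N(z)|^2\longrightarrow\E\log|z-Z_1|^2 .
$$
Integrate against $\pi^{-1}\partial_z\partial_{\bar z}\chi$. The moments with
$l=\pm1/2$ justify exchanging this integral with the expectations. Since
$\pi^{-1}\partial_z\partial_{\bar z}\log|z-a|^2$ is the unit mass at $a$, we get
$$
\E\sum_{w:\,D_N'(w)=0}\chi(w)-\E\sum_i\chi(\lambda_i)\longrightarrow\E\chi(Z_1).
$$
The mean eigenvalue density $\pi^{-1}e^{-|z|^2}\sum_{j<N}|z|^{2j}/j!$ tends
locally uniformly to $1/\pi$. The density of $Z_1$ is
$\pi^{-1}\E[Y^{-1}e^{-|z|^2/Y}]$. The theorem follows.
\end{proof}

\section{Discussion and open problems}
\label{discussion}

In the bulk, the joint moments of the Ginibre ensemble have no corrections in
powers of $1/N$ other than those contained in $B_N(k)$. This accuracy is what
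lets us reach complex exponents. By (\ref{growth}), cancellation makes such
moments smaller by a power of $N$, and our errors are smaller than any power.

When $k$ is not a real number greater than $-1$, and $h_1,\dots,h_m$ are not all
integers, we have identified $C$ only as the analytic continuation of
(\ref{besself}). We expect that (\ref{transform}) holds for $\re k>-1$, with
$\psi_k$ defined as a Fredholm determinant of the Bessel kernel of complex
order, but we have not proved this.

Lemma \ref{relation} gives no information when $\sqrt N-|z|$ stays bounded, so
the edge needs a different argument. The real and quaternion Ginibre ensembles
are also not covered. There the determinant $H_N$ is replaced by a Pfaffian, and
we do not have a substitute for the column relation.

\section{Appendix I}

Here we prove the statements about moments, Proposition \ref{schur} and Lemma
\ref{rough}.

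\subsection{The Schur expansion}

\begin{proof}[Proof of Proposition \ref{schur}]
Up to sign, $\Delta(\lambda)\Delta(u)\prod_iD_N(u_i)$ is the Vandermonde
determinant of the $N+l$ variables $\lambda,u$. Its Laplace expansion is
$$
\sum_I\pm\det[u_i^p]_{p\in I}\ \det[\lambda_i^p]_{p\notin I},
$$
where $I$ runs over the $l$-element subsets of $\{0,\dots,N+l-1\}$. Write
$I=\{\mu_i+l-i:1\le i\le l\}$, so that the first determinant is
$\pm\Delta(u)s_\mu(u)$. Expand in the same way with $v$ in place of $u$.

For the radial weight $\prod_i|\lambda_i|^{2h_0}d\omega(\lambda_i)$, the
determinants in $\lambda$ belonging to different sets $I$ are orthogonal. The
squared modulus of each has integral $N!\prod_{p\notin I}\Gamma(p+h_0+1)$. By
(\ref{density}), the coefficient of $s_\mu(u)\overline{s_\mu(v)}$ is therefore
$$
\frac{\prod_{p=0}^{N+l-1}\Gamma(p+h_0+1)}
{G(N+1)\prod_{i=1}^l\Gamma(\mu_i+k-i+1)} .
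$$
The product in the numerator is $G(N+1+k)/G(1+h_0)$. The product in the
denominator is $[k]_\mu G(1+k)/G(1+h_0)$. This proves (\ref{schurf}).

For (\ref{upper}), take $h_0=0$ and $u_i=v_i=x$. We have $G(1+l)\ge1$. For
$\mu\vdash n$ we have $s_\mu(1^l)=f^\mu[l]_\mu/n!$, and
$\sum_{\mu\vdash n}f^\mu s_\mu(1^l)=l^n$ \cite{Mac}. Dropping the condition
$\mu_1\le N$ bounds the sum in (\ref{schurf}) by $\sum_nl^n|x|^{2n}/n!$.
\end{proof}

\subsection{The rough bound}

Put $n=m+1$ and $V=(V_j(\Psi_{N,z}))_{0\le j\le m}$. Negative exponents are
handled by a bound on the density of $V$.

\begin{lemma}
\label{dens}
For large $N$, bulk points $z$ and all $\zeta$, the vector $V$ has a density on
$\C^n$ bounded by $N^{O(1)}$.
\end{lemma}

\begin{proof}
For an $n$-element set $I\subseteq\{1,\dots,N\}$, let
$R_I(x)=\prod_{j\notin I}(x-\lambda_j)$. Consider the symmetric polynomials in
$y_1,\dots,y_n$ of degree at most $N-n$ in each variable. They form a space of
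dimension $\binom Nn$, which contains the polynomials
$$
\frac{\prod_{a=1}^nR_I(y_a)}{\prod_{i\in I}R_I(\lambda_i)} .
$$
At the point $(\lambda_j)_{j\in J}$, where $|J|=n$, this polynomial equals $1$
if $J=I$ and $0$ otherwise. So these polynomials form an interpolation basis, as
in Chen and Louck \cite{ChL}. Expand $\prod_ap(y_a)$ in this basis and set every
$y_a=z$. For any polynomial $p$ of degree at most $N-n$ we get
\begin{equation}
\label{interp}
p(z)^n=\sum_I\ \prod_{i\in I}\frac{p(\lambda_i)R_I(z)}{R_I(\lambda_i)} .
\end{equation}

Take $p(x)=\sum_{j\le N-n}(\bar zx)^j/j!$. Then
$|p(x)|\le e^{(|z|^2+|x|^2)/2}$. Also $e^{-|z|^2}p(z)$ is the probability that a
Poisson variable of mean $|z|^2$ is at most $N-n$. Since
$N-|z|^2\ge N^{1/2+\delta}$, Chebyshev's inequality gives
$p(z)\ge e^{|z|^2}/2$. Choosing a largest term in (\ref{interp}), we find a set
$I$ with
\begin{equation}
\label{good}
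\prod_{i\in I}|R_I(\lambda_i)|^2e^{-|\lambda_i|^2}
\le(2N)^{2n}\big(|R_I(z)|^2e^{-|z|^2}\big)^n .
\end{equation}

Let $E\subseteq\C^n$ be a Borel set. By symmetry, $\Pr(V\in E)$ is at most
$\binom Nn$ times the probability that $V\in E$ and (\ref{good}) holds for
$I=\{1,\dots,n\}$. For this $I$, the Lebesgue density of the eigenvalues is the
density of $(\lambda_{n+1},\dots,\lambda_N)$ in the ensemble of size $N-n$,
multiplied by
$$
\frac{|\Delta(\lambda_1,\dots,\lambda_n)|^2}{\pi^n\prod_{j=N-n+1}^Nj!}\
\prod_{i=1}^n|R_I(\lambda_i)|^2e^{-|\lambda_i|^2}.
$$
Fix $\lambda_{n+1},\dots,\lambda_N$, and write
$\prod_{i\le n}(u+z-\lambda_i)=u^n+\sum_{j\le m}q_ju^j$. The map
$(\lambda_1,\dots,\lambda_n)\mapsto q$ is $n!$-to-one almost everywhere, with
real Jacobian $|\Delta(\lambda_1,\dots,\lambda_n)|^2$. The map $q\mapsto V$ is
linear and triangular, with diagonal entries
$j!\,e^{-|z|^2/2}R_I(z)/\sqrt{N!}$. Its real Jacobian is thus at least
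$(|R_I(z)|^2e^{-|z|^2}/N!)^n$. Apply (\ref{good}) and change variables to $V$.
The factors involving $\Delta$ and $R_I(z)$ cancel, and we obtain
$$
\Pr(V\in E)\le\binom Nn\,
\frac{n!\,(2N)^{2n}(N!)^n}{\pi^n\prod_{j=N-n+1}^Nj!}\ \mathrm{vol}(E)
\le N^{O(1)}\,\mathrm{vol}(E).
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{rough}]
By (\ref{upper}), $\E|\Psi_{N,z}(u)|^{2l}\le B_N(l)e^{l|u|^2}$ for each integer
$l\ge1$. Cauchy's formula on $|u|=1$ and Jensen's inequality then give
$\E|\Psi_{N,z}^{(j)}(0)|^{2l}\le(j!)^{2l}e^lB_N(l)$. Expand
$(\partial_u+\zeta)^j$ and use $|\zeta|\le\sqrt N$ and (\ref{growth}). It
follows that every fixed positive moment of $1+\|V\|$ is at most $N^{O(1)}$.

Choose $0<s<1$ and $a>0$ such that, on our compact set of exponents,
$$
\prod_j|V_j|^{2\kappa_j}\le\Pi(V)\,(1+\|V\|)^a,\qquad
\Pi(v)=\prod_j\min(1,|v_j|)^{-2s}.
$$
Choose $r>1$ with $rs<1$. The function $\Pi(v)^r(1+\|v\|)^{-3n}$ is Lebesgue
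integrable on $\C^n$, because $(1+\|v\|)^{-3n}\le\prod_j(1+|v_j|)^{-3}$. By
Lemma \ref{dens} its expectation at $v=V$ is at most $N^{O(1)}$. With
$1/r+1/r'=1$, H\"older's inequality bounds $\E[\Pi(V)(1+\|V\|)^a]$ by
$$
\Big(\E\big[\Pi(V)^r(1+\|V\|)^{-3n}\big]\Big)^{1/r}
\Big(\E(1+\|V\|)^{(a+3n/r)r'}\Big)^{1/r'}\le N^{O(1)} .
$$
\end{proof}

\section{Appendix II}

Here we prove the two estimates for the determinant $H_N$.

\subsection{The column relation}

We start from a Laurent series that satisfies the orthogonality relations
exactly outside a disk, and truncate it to a polynomial. Such exterior
approximations are familiar from the theory of planar orthogonal polynomials;
see \cite{HW}.

\begin{proof}[Proof of Lemma \ref{relation}]
Let $b=\lceil(|z|+1)^2\rceil$ and $\rho=\sqrt b$. Then
$|z|+1\le\rho\le|z|+2\le\sqrt N-1$, so $1\le b\le N-1$. For $|\lambda|>|z|$
define, with the principal logarithm,
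$$
g(\lambda)=\tau\log(1-z/\lambda)+\sum_{j=1}^m\xi_j(\lambda-z)^{-j},\qquad
e^{-ig(\lambda)}=\sum_{n\ge0}c_n\lambda^{-n}.
$$
Then $c_0=1$, $c_1=i(\tau z-\xi_1)$, and $W=|\lambda|^{2i\tau}e^{ig}e^{i\bar g}$
in this region. On the circle $|\lambda|=\rho$ we have
$|\operatorname{Im}g|\le2t$. Parseval's identity gives
\begin{equation}
\label{parseval}
\sum_{n\ge0}|c_n|^2b^{-n}\le e^{4t}.
\end{equation}

Let $F=\lambda^Ne^{-ig}$ for $|\lambda|>\rho$, and $F=0$ elsewhere. For
$|\lambda|>\rho$,
$$
WF=\lambda^N|\lambda|^{2i\tau}\sum_{n\ge0}\bar c_n\bar\lambda^{-n}.
$$
If $j\le N$ and $n\ge0$, the angular mean of $\lambda^N\bar\lambda^{j-n}$
vanishes unless $j=N$ and $n=0$. Hence
\begin{equation}
\label{exact}
\frac{\langle WF,e_j\rangle}{\sqrt{N!}}
=\frac{\delta_{jN}}{N!}\int_b^\infty s^{N+i\tau}e^{-s}ds\qquad(0\le j\le N).
\end{equation}

Now put $P=\sum_{n=0}^{N-b}c_n\lambda^{N-n}$. We use the inequalities
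\begin{equation}
\label{gammas}
\int_0^bs^je^{-s}ds\le b^{j+1}e^{-b}\ \ (j\ge b),\qquad
\int_b^\infty s^je^{-s}ds\le b^{j+1}e^{-b}\ \ (j\le b-1).
\end{equation}
The first holds because the integrand increases on $[0,b]$. For the second,
write $s=b+y$ and use $(1+y/b)^j\le e^{y(b-1)/b}$. Distinct powers of $\lambda$
are orthogonal on every circle about $0$. So, in $L^2(\omega)$,
\begin{align*}
\|P-F\|^2&=\sum_{n\le N-b}|c_n|^2\int_0^bs^{N-n}e^{-s}ds
+\sum_{n>N-b}|c_n|^2\int_b^\infty s^{N-n}e^{-s}ds\\
&\le e^{4t}\,b^{N+1}e^{-b},
\end{align*}
by (\ref{gammas}) and (\ref{parseval}). From $N!\ge N^Ne^{-N}$ and
$\log(\rho/\sqrt N)\le\rho/\sqrt N-1$ we get
$$
\frac{b^{N+1}e^{-b}}{N!}\le Ne^{-(\sqrt N-\rho)^2}\le Ne^{-(d-2)^2}.
$$
By Bessel's inequality, replacing $F$ by $P$ changes the vector (\ref{exact}) by
at most $\sqrt N\,e^{2t-(d-2)^2/2}$ in norm. By (\ref{gammas}), extending the
integral in (\ref{exact}) to $(0,\infty)$ changes it by at most
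$Ne^{-(d-2)^2}$. The sum of these two errors is at most $\varepsilon$.
\end{proof}

\subsection{Large frequencies}

\begin{proof}[Proof of Lemma \ref{large}]
Let $A$ be the matrix whose determinant is $H_N$, and let
$$
K(x,y)=\frac1\pi e^{-(|x|^2+|y|^2)/2}\sum_{j<N}\frac{(x\bar y)^j}{j!}.
$$
Then $\iint|K|^2=N$ and $\tr A^*A=\iint|K(x,y)|^2W(x)\overline{W(y)}$, with
respect to Lebesgue measure. Applying $s\le e^{s-1}$ to the eigenvalues of
$A^*A$ gives
\begin{equation}
\label{decay}
|\varphi_N(z)|^2\le\exp\Big(-\iint|K(x,y)|^2
\big(1-\re W(x)\overline{W(y)}\big)\,d^2x\,d^2y\Big).
\end{equation}
The integrand is nonnegative. We show that many disjoint regions each contribute
a fixed amount.

We have
$$
q(w):=\partial_w\theta(w)=\frac{p(w)}{w^{m+1}},\qquad
p(w)=\tau w^m-\sum_{j=1}^mj\xi_jw^{m-j}.
$$
Consider the unit lattice squares $Q$ that lie in the disk $|w|\le N^\alpha$ and
have distance at least $1$ from $0$ and from the zeros of $p$. For large $N$
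there are at least $N^{2\alpha}$ of them.

Write $p(w)=p_0\prod_a(w-a)$. The absolute values of the coefficients of $p$
have sum at least $t$ and at most $|p_0|\prod_a(1+|a|)$. If $|w-a|\ge1$, then
$1+|a|\le(2+|w|)|w-a|$. So on each of our squares
$$
|q|\ge t\,(2+N^\alpha)^{-2m-1},\qquad|q'/q|\le2m+1 .
$$
The lower bound for $|q|$ tends to infinity, since $t\ge N^\delta/2$ and
$(2m+1)\alpha<\delta$. Integrate the identity
$$
e^{i\theta}=\partial_w\Big(\frac{e^{i\theta}}{iq}\Big)
+\frac{q'\,e^{i\theta}}{iq^2}
$$
over $Q$ and use Green's formula. For large $N$ this gives
$$
\Big|\int_Qe^{i\theta}\,d^2w\Big|\le\frac{2m+3}{\min_Q|q|}\le\frac12 .
$$
The integral of $1-\re W(x)\overline{W(y)}$ over $(z+Q)\times(z+Q)$ equals
$1-|\int_Qe^{i\theta}|^2$, so it is at least $3/4$.

It remains to bound $K$ from below for $x,y\in z+Q$. Put $s=|xy|$. Comparison
with the full exponential series gives
$$
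\pi|K(x,y)|\ge e^{-|x-y|^2/2}-e^{-s}\sum_{j\ge N}\frac{s^j}{j!}.
$$
The first term is at least $e^{-1}$. Since $|x|,|y|\le\sqrt N-N^\delta/2$, we
have $N-s\ge N^{1/2+\delta}/2$. By Chebyshev's inequality the second term is at
most $4N^{-2\delta}$. Thus $|K(x,y)|\ge1/10$ for large $N$.

The integral in (\ref{decay}) is therefore at least $3N^{2\alpha}/400$, which
exceeds $2N^\alpha$ for large $N$.
\end{proof}

\end{document}
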